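\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Counting singly periodic minimal surfaces]{Counting singly periodic minimal surfaces with prescribed Scherk ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
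We count the solutions of the balance equations that govern catenoid limits of
singly periodic minimal surfaces with Scherk ends. For any distribution of the
necks and generic directions of the ends, all solutions are rigid, and their
number is an explicit product of binomial coefficients. It follows that, for
$n\ge3$, a generic balanced system of $2n$ sufficiently parallel directions is
shared by an explicit number of embedded surfaces of genus $g$. This number is
positive for every $g$ and is asymptotic to $\lambda^{g+n-1}/(g+n-1)$, where
$\lambda=4\cos^2\frac{\pi}{n+1}$. We also construct connected embedded surfaces
whose ends are those of $n-1$ parallel planes and one plane crossing them at a
small angle. Such ends are impossible in genus zero.
\end{abstract}

This paper is about a basic question on embedded singly periodic minimal
surfaces (SPMSs) with $2n$ Scherk ends: given the directions of the ends and the
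genus of the quotient, is there a surface, and how many are there? The unit
vectors along the ends add up to zero, so they are the sides of a convex
equilateral polygon, called the flux polygon. We address the question for thin
polygons, that is, for almost parallel ends.

The answer is known in two cases, and in both there is at most one surface. In
genus zero, Karcher~\cite{karcher} extended the example of Scherk~\cite{scherk}
to the family of saddle towers, and P\'erez and Traizet~\cite{PT} proved that
there are no other examples. A saddle tower is determined by its polygon. Every
polygon with interior occurs, except for the \emph{special} ones, which are the
parallelograms with sides $1$ and $n-1\ge2$. For four ends, Meeks and
Wolf~\cite{MW} proved that Scherk's surfaces and their covers are the only
examples in any genus. Bi~\cite{bi} has recently removed the assumption of
periodicity from their theorem.

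With more ends and positive genus, what is known consists of constructions.
Among them are the desingularized arrangements of non-parallel planes of
Traizet~\cite{traizet1996}, and the surfaces with six ends of Mart\'in and Ramos
Batista~\cite{MRB} and of Hauswirth, Morabito and Rodr\'iguez~\cite{HMR}. The
closest to our work is that of Chen, Connor and Li~\cite{CCL}, which builds
on~\cite{li}. They showed that each rigid solution of a system of algebraic
balance equations opens into SPMSs made of almost parallel planes and small
catenoid necks. They solved the system when the necks are distributed in
certain ways, which gave examples of every genus with suitably chosen ends.
A few further solutions were found numerically.

Here we treat all distributions of necks at once. For generic directions of the
ends, we prove that solutions exist and are all rigid, and we give their exact
number (Theorem~\ref{thm:count}). As a result, the ends and the genus can be
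prescribed together, and for $n\ge3$ the number of surfaces with the same data
grows exponentially with the genus (Theorem~\ref{thm:surfaces}). The same formula
gives exactly one surface in genus zero, and no new surface with four ends. It
thus agrees with the two uniqueness theorems above, and shows how far both are
from extending to the remaining cases.

\medskip

A second motivation is the gluing of saddle towers along a planar
graph~\cite{saddle1,saddle2}. As explained in~\cite{CCL}, that construction has
to exclude special vertices, because no saddle tower has a special polygon. It is
natural to suspect an obstruction in every genus, since the obvious candidate, a
row of Scherk surfaces, is not in equilibrium. We show that there is no such
obstruction. Every sufficiently thin special polygon is the flux polygon of a
connected embedded SPMS, which has genus three when there are six, eight or ten
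ends (Theorem~\ref{thm:special}).

\medskip

The count is obtained by leaving the geometric range of the parameters. If the
neck sizes are given alternating signs, which is incompatible with embeddedness,
then all necks repel each other. With a suitable background field, every solution
then lies on a circle and minimizes a convex energy. We count these solutions
and bring them back through complex values of the parameters. The convexity
argument goes back to Stieltjes~\cite{stieltjes}. Counting critical points by
chambers is an idea of Varchenko~\cite{varchenko}; see also~\cite{OT}, and
\cite{GZ} for chambers on a torus. The results of~\cite{varchenko,OT} concern
generic or positive exponents, whereas ours are neither, so we give a direct
proof. The passage from configurations to surfaces is Traizet's node-opening
method~\cite{traizet2002}, and we quote it from~\cite{CCL}.

Our results are limited to almost parallel ends, and the required thinness
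depends on the genus. The count is exact for configurations. For surfaces it is a
lower bound.

\section{Main result}

\subsection{Configuration}

We follow the setting of~\cite{CCL}. There are $n=L+1$ planes, $L\ge1$, all close
to the $xz$-plane, which is identified with $\C$. Planes $l$ and $l+1$ bound
layer $l$, and this layer contains $n_l\ge1$ necks per period. We call
$\bn=(n_1,\dots,n_L)$ the \emph{type}, and put $N=\sum n_l$. The set of necks is
\[
 I=\{(l,k): 1\le l\le L,\ 1\le k\le n_l\}.
\]
Two different necks $i,j$ \emph{interact}, written $i\sim j$, if they lie in the
same layer or in adjacent layers. This makes $I$ a connected graph.

A \emph{configuration} is a point $q\in(\C^\times)^I$ such that $q_i\ne q_j$
whenever $i\sim j$. The neck $i$ is then placed at $\ln q_i+2\pi\ii\Z$. Two
configurations are \emph{equivalent} if they differ by a common factor and by
permutations within the layers. The factors that map each layer of $q$ to itself
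form a finite cyclic group, whose order we denote by $e(q)$. We say that $q$ is
\emph{primitive} if $e(q)=1$.

Plane $l$ has two ends $(l,0)$ and $(l,\infty)$, pointing roughly in the
directions $-x$ and $+x$. Their infinitesimal slopes are real numbers
$\dot\theta_{l,0}$ and $\dot\theta_{l,\infty}$, and we always assume that
$\sum_h\dot\theta_h=0$, where $h$ runs over all ends. For $1\le l\le L$ put
\begin{equation}\label{eq:md}
 m_l=\sum_{k\le l}(\dot\theta_{k,0}+\dot\theta_{k,\infty}),\qquad
 d_l=\dot\theta_{l,0}-\dot\theta_{l+1,0},\qquad c_l=\frac{m_l}{n_l},
\end{equation}
and let $m_0=m_{L+1}=0$. The number $c_l$ is the size of the necks in layer $l$.
The pair $(m,d)$ does not depend on the type, and it determines $\dot\theta$ up
to an infinitesimal rotation. We will also allow $m$ and $d$ to be complex.

\subsection{Force}

For $i\sim j$, let $w_{ij}=2c_l^2$ if both necks lie in layer $l$, and
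$w_{ij}=-c_lc_{l+1}$ if they lie in layers $l$ and $l+1$. The force on a neck $i$
of layer $l$ is
\begin{equation}\label{eq:force}
 F_i=\sum_{j\sim i}\frac{w_{ij}\,q_i}{q_i-q_j}+c_l^2-c_ld_l .
\end{equation}
Equivalently,
\begin{equation}\label{eq:symforce}
 F_i=\frac12\sum_{j\sim i}w_{ij}\frac{q_i+q_j}{q_i-q_j}+f_l,\qquad
 f_l=c_l\Big(m_l-\frac{m_{l-1}+m_{l+1}}2-d_l\Big).
\end{equation}
Write $Q(x)=\sum_{l=1}^Lx_l^2-\sum_{l=1}^{L-1}x_lx_{l+1}$ and
$\langle x,d\rangle=\sum x_ld_l$. By~\eqref{eq:symforce}, the total force is
$\sum_i F_i=Q(m)-\langle m,d\rangle$. For real parameters it equals
$\frac12\sum_l(\dot\theta_{l,\infty}^2-\dot\theta_{l,0}^2)$. Our parameter space
is therefore
\[
 \cP=\{(m,d)\in(\C^\times)^L\times\C^L: Q(m)=\langle m,d\rangle\}.
\]
Solving for $d_L$ identifies $\cP$ with $(\C^\times)^L\times\C^{L-1}$.

\begin{definition}
Let $(m,d)\in\cP$. A configuration is \emph{balanced} if $F=0$. It is
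\emph{rigid} if $\partial F/\partial q$ has complex rank $N-1$.
\end{definition}

The forces are invariant under scaling of $q$, and their sum is zero. Hence, for
any neck $i$, rigidity means that the square matrix obtained from
$\partial F/\partial q$ by deleting row $i$ and column $i$ is invertible.

\begin{definition}
The slopes $\dot\theta$ are \emph{admissible} if $Q(m)=\langle m,d\rangle$ and
\[
 \dot\theta_{1,0}>\dots>\dot\theta_{L+1,0},\qquad
 \dot\theta_{1,\infty}>\dots>\dot\theta_{L+1,\infty}.
\]
\end{definition}

An example is $\dot\theta_{l,0}=\dot\theta_{l,\infty}=L/2+1-l$. For admissible
slopes the sequence $m_0,\dots,m_{L+1}$ is strictly concave, so all $c_l$ are
positive.

\subsection{Main result}

Let $\mu$ be the M\"obius function, and define
\begin{equation}\label{eq:D}
 D(\bn)=\frac1{n_1}\prod_{l=1}^{L-1}\binom{n_l+n_{l+1}-1}{n_{l+1}},\qquad
 D_0(\bn)=\sum_{e\mid\gcd\bn}\frac{\mu(e)}{e}\,D(\bn/e).
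\end{equation}

\begin{theorem}\label{thm:count}
For every type $\bn$ there is a non-empty Zariski open set $\cP_\bn\subset\cP$
such that the following holds for all $(m,d)\in\cP_\bn$.
\begin{itemize}
\item Every balanced configuration of type $\bn$ is rigid.
\item The sum of $1/e(q)$ over all equivalence classes of balanced
configurations of type $\bn$ is $D(\bn)$. In particular, there is such a
configuration.
\item Exactly $D_0(\bn)$ of these classes are primitive.
\end{itemize}
\end{theorem}

To state the result on surfaces, put
\[
 T_k(N)=\sum_{j=1}^k\Big(2\cos\frac{j\pi}{k+1}\Big)^{2N},\qquad
 W_L(N)=T_{L+1}(N)-2T_L(N)+T_{L-1}(N),
\]
with $T_0=0$, and
\begin{equation}\label{eq:N}
 \cN(L,g)=\frac1{2N}\sum_{e\mid N}\mu(e)\,W_L(N/e),\qquad N=g+L .
\end{equation}
For a small number $\tau>0$ and real numbers $\beta=(\beta_h)$, consider the unit
vectors
\[
 \xi_{l,0}=\Big(-\sqrt{1-\tau^2\beta_{l,0}^2},\ \tau\beta_{l,0},\ 0\Big),\qquad
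 \xi_{l,\infty}=\Big(\sqrt{1-\tau^2\beta_{l,\infty}^2},\ \tau\beta_{l,\infty},\ 0\Big).
\]

\begin{theorem}\label{thm:surfaces}
Let $L\ge1$ and $g\ge0$. For every $\dot\theta$ in an open dense subset of full
measure of the admissible slopes, there is an $\varepsilon>0$ with the following
property. If $0<\tau<\varepsilon$, $|\beta-\dot\theta|<\varepsilon$ and
$\sum_h\xi_h=0$, then there are at least $\cN(L,g)$ connected, properly embedded
SPMSs such that
\begin{itemize}
\item each has smallest period $(0,0,2\pi)$ and a quotient of genus $g$;
\item each has $2L+2$ Scherk ends, whose directions are exactly the $\xi_h$;
\item no two of them differ by a translation.
\end{itemize}
For $L\ge2$ we have $\cN(L,g)\ge1$ for all $g$, and as $g\to\infty$,
\[
 \cN(L,g)\sim\frac1{g+L}\Big(4\cos^2\frac{\pi}{L+2}\Big)^{g+L}.
\]
\end{theorem}

The first values of $\cN(L,g)$ are as follows.
\[
\begin{array}{l|rrrrrr}
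 &g=0&1&2&3&4&5\\\hline
 \text{4 ends}&1&0&0&0&0&0\\
 \text{6 ends}&1&2&3&6&9&18\\
 \text{8 ends}&1&4&12&32&84&210\\
 \text{10 ends}&1&6&25&90&300&960
\end{array}
\]

\begin{remark}
For every small $\tau$, the equation $\sum\xi_h=0$ has solutions $\beta$ close to
$\dot\theta$; see~\cite[\S3.3]{CCL}. So the theorem applies to an open set of flux
polygons. At most $8(L+1)$ linear isometries preserve the set $\{\xi_h\}$, hence
the surfaces fall into at least $\cN(L,g)/(8L+8)$ congruence classes.
\end{remark}

\begin{theorem}\label{thm:special}
Let $L\ge2$. For every sufficiently small $\tau>0$, there is a connected,
properly embedded SPMS with period $(0,0,2\pi)$, genus $3\lfloor(L+1)/3\rfloor$
and $2L+2$ Scherk ends, of which $L$ have direction $(1,0,0)$, $L$ have direction
$(-1,0,0)$, and the last two have directions $\pm(\sqrt{1-\tau^2},-\tau,0)$.
\end{theorem}

\begin{remark}
Together with the saddle towers, these surfaces show that \emph{every}
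sufficiently thin convex equilateral $2n$-gon with interior is the flux polygon of
a connected embedded SPMS. We do not know whether the special polygons occur for
all angles, nor whether $\cN(L,g)$ remains a lower bound for generic polygons that
are not thin.
\end{remark}

\section{Examples}

\subsection{Small types}

We first compare Theorem~\ref{thm:count} with the solutions in~\cite[\S2]{CCL}.
In genus zero, $D(1,\dots,1)=1$. For four ends, $D(k)=1/k$, which accounts for the
$k$-th roots of unity and nothing else. Also $D(k,1)=1$, and this solution is given
by the roots of a hypergeometric polynomial. The numerical examples
of~\cite{CCL} have types $(1,3,2)$, $(1,4,3)$ and $(1,7,3)$. For generic parameters,
these types have exactly $6$, $20$ and $84$ solutions.

For six ends, $W_2(N)=2^{N+1}-4$. So for $g\ge0$ and $N=g+2$,
\[
 \cN(2,g)=\frac1N\sum_{e\mid N}\mu(e)\,2^{N/e}
\]
is the number of aperiodic necklaces with $N$ beads in two colours.

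\subsection{Three configurations with special ends}\label{ssec:special}

Let $L\ge2$. The \emph{special slopes} are $\dot\theta_{1,0}=1$,
$\dot\theta_{L+1,\infty}=-1$, and $\dot\theta_h=0$ for all other ends. They give
\begin{equation}\label{eq:special}
 m=(1,\dots,1),\qquad d=(1,0,\dots,0),\qquad c_l=1/n_l,
\end{equation}
and $(m,d)\in\cP$. This point need not lie in $\cP_\bn$, and solutions may be lost
there. For instance, the only solution of type $(1,1)$ disappears. On the other
hand $D(2,3)=2$, and we will see that one of these two solutions survives.

\begin{proposition}\label{prop:three}
For the special slopes, there are balanced and rigid configurations of types
$(2,3)$, $(1,2,3)$ and $(1,2,3,1)$.
\end{proposition}

\begin{proof}
We use the polynomial method, as in~\cite[\S2.7]{CCL}. For monic polynomials $P_l$
of degree $n_l$, put
\[
 \Phi=\sum_{l=1}^L\Big(c_l^2\,\frac{zP_l''+P_l'}{P_l}-c_ld_l\frac{P_l'}{P_l}\Big)
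 -\sum_{l=1}^{L-1}c_lc_{l+1}\frac{zP_l'P_{l+1}'}{P_lP_{l+1}} .
\]
If the roots of the $P_l$ are the layers of a configuration $q$, then $\Phi$ has
at most simple poles and vanishes at infinity. Comparing residues gives
\begin{equation}\label{eq:Phi}
 \Phi=\sum_{i\in I}\frac{F_i}{z-q_i}.
\end{equation}

Denote the polynomials of the layers with two and three necks by
\[
 A=z^2+pz+s,\qquad B=z^3+uz^2+vz+r .
\]
Denote by $a$ the single neck in the first layer and by $b$ the single neck in the
last layer, when these are present. The forces on them are $-aA'(a)/2A(a)$ and
$1-bB'(b)/3B(b)$. So we require
\begin{equation}\label{eq:singles}
 a=-p/2,\qquad 3B-zB'=uz^2+2vz+3r=(z-b)(uz+t)
\end{equation}
for some $t$. Put
\begin{align*}
 E&=2A\,(zB''+B')-3zA'B'\\
  &=(9p-4u)z^3+(18s+2pu-4v)z^2+(8su-pv)z+2sv .
\end{align*}
Using~\eqref{eq:special} and~\eqref{eq:singles}, we find
\[
 36AB\,\Phi=\begin{cases}
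 2E-9pB&\text{for type }(2,3),\\
 2E+9pB&\text{for type }(1,2,3),\\
 2E+9pB+12A\,(uz+t)&\text{for type }(1,2,3,1).
 \end{cases}
\]
We now solve $\Phi\equiv0$, fixing the scale by prescribing $p$.

\emph{Type $(2,3)$.} Take $p=8$. The equation is $E=36B$. Its leading coefficient
gives $u=9$, and the others give
\[
 18s-4v=180,\qquad 72s=44v,\qquad sv=18r .
\]
Hence $(s,v,r)=(110/7,\ 180/7,\ 1100/49)$.

\emph{Type $(1,2,3)$.} Take $p=8$. The equation is $E=-36B$. It gives $u=27$ and
\[
 18s-4v=-1404,\qquad 216s=-28v,\qquad sv=-18r .
\]
Hence $(s,v,r)=(-546/19,\ 4212/19,\ 127764/361)$.

\emph{Type $(1,2,3,1)$.} Take $p=4$. The leading coefficient gives $u=-27$, and
the others give
\[
 36s-8v+12t=2700,\qquad 28v+48t=756s,\qquad 4sv+12st+36r=0 .
\]
Hence $v=15s-180$, $t=7s+105$ and $r=-s(4s+15)$. By~\eqref{eq:singles} we also
need $2v=t+27b$ and $3r=-bt$. The first equation gives $b=(23s-465)/27$, and the
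second then becomes
\begin{equation}\label{eq:quadratic}
 163s^2+2055s+48825=0 .
\end{equation}
The two roots are simple and not real. We choose either of them.

Next we check that the roots of our polynomials form a configuration. In all three
cases $s$, $r$, $a$ and $b$ are non-zero, so no root is $0$. Let
$k_1,k_2,k_3,k_4$ be the orders of $z-a$, $A$, $B$, $z-b$ at a point $z_0\ne0$,
where an absent layer has order $0$. Since $\Phi\equiv0$, the coefficient of
$(z-z_0)^{-2}$ in $\Phi$ vanishes, that is,
\[
 9k_2(k_2-1)+4k_3(k_3-1)=18k_1k_2+6k_2k_3+12k_3k_4 .
\]
Reduction modulo $3$ excludes $k_3=2$, and reduction modulo $9$ excludes $k_3=3$.
So $k_3\le1$. Reduction modulo $12$ now excludes $k_2=2$. Hence the left side is
zero, and so is each product on the right. This says that interacting necks are
distinct.

The forces on the single necks vanish by~\eqref{eq:singles}. The other five necks
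are pairwise distinct, so their forces vanish by~\eqref{eq:Phi}. The configuration
is therefore balanced.

Finally, let $\dot q$ be in the kernel of $\partial F/\partial q$. Since $p\ne0$,
we may subtract an infinitesimal scaling and assume that $\dot p=0$.
By~\eqref{eq:Phi}, both $\Phi\equiv0$ and~\eqref{eq:singles} are preserved to
first order. Each step above solved an invertible linear system, or chose a simple
root of~\eqref{eq:quadratic}. So the variations of $a$, $b$, $A$ and $B$ vanish.
As $A$ and $B$ have simple roots, $\dot q=0$. This proves rigidity.
\end{proof}

\subsection{Concatenation}

Configurations can be joined at a layer with a single neck, as
in~\cite[\S2.6]{CCL}. What matters here is that the slopes remain special.

\begin{proposition}\label{prop:concat}
For every $L\ge2$, the special slopes admit a balanced and rigid configuration
with $N-L=3\lfloor(L+1)/3\rfloor$.
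\end{proposition}

\begin{proof}
Let $q'$ and $q''$ be balanced and rigid for the special slopes, of types
$(n_1,\dots,n_{l-1},1)$ and $(1,n_{l+1},\dots,n_L)$. Scale them so that the last
neck of $q'$ and the first neck of $q''$ are both at $1$, and identify these two
necks. The result is a configuration of type
$(n_1,\dots,n_{l-1},1,n_{l+1},\dots,n_L)$, to which we assign the special slopes.
By~\eqref{eq:force}, every neck other than the common one feels the same force as
it did in $q'$ or $q''$, namely zero. The force on the common neck vanishes because
the total force does. After deleting the row and column of the common neck, the
Jacobian is block diagonal, and its blocks are the corresponding matrices of $q'$
and $q''$. So the new configuration is balanced and rigid.

For the special slopes we have $f_1=-c_1/2$, $f_L=c_L/2$, and $f_l=0$ otherwise.
By~\eqref{eq:symforce}, reversing the order of the layers and replacing each $q_i$
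by $1/q_i$ changes only the signs of the forces. So
Proposition~\ref{prop:three} also provides the type $(3,2,1)$.

Joining copies of $(1,2,3,1)$, with $(1,2,3)$ on the right and $(3,2,1)$ on the left
where needed, we obtain the types
\[
 (1,2,3)^k,\qquad \big((1,2,3)^k,1\big),\qquad \big(3,2,(1,2,3)^k\big)
 \qquad(k\ge1),
\]
where the exponent means repetition. They have $L=3k$, $3k+1$, $3k+2$ and
$N-L=3k$, $3k$, $3k+3$, respectively. For $L=2$ we use the type $(2,3)$.
\end{proof}

\section{Construction}

Until the end of \S\ref{ssec:continuation} the type $\bn$ is fixed. Let $\cU$ be
the set of configurations with $q_{1,1}=1$, and let
\[
 \cX=\{(m,d,q)\in\cP\times\cU: F=0\},\qquad \pi\colon\cX\to\cP,
\]
where $\pi$ is the projection.

\subsection{Compactness}

Let $K\subset I$ contain $k_l$ necks of layer $l$, and put $x_l=k_lc_l$. We define
\[
 C_K=\sum_{\substack{\{i,j\}\subset K\\ i\sim j}}w_{ij}=Q(x)-\sum_lk_lc_l^2,\qquad
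 R_K=C_K+\sum_lk_l(c_l^2-c_ld_l)=Q(x)-\langle x,d\rangle .
\]
These are polynomials in $(m,d)$. We call $(m,d)\in\cP$ \emph{non-resonant} if
$R_K\ne0$ for every non-empty $K\ne I$, and $C_K\ne0$ for every connected $K$ with
at least two elements. The non-resonant parameters form a Zariski open set
$\cP^\circ\subset\cP$.

\begin{lemma}\label{lem:proper}
The map $\pi$ is proper over $\cP^\circ$.
\end{lemma}

\begin{proof}
Take a sequence in $\cX$ whose parameters converge to a point of $\cP^\circ$. After
passing to a subsequence, all ratios $q_i/q_j$ converge in $\C\cup\{\infty\}$.

Suppose that some ratio tends to $0$. Let $K$ be the set of necks $i$ such that
$q_i/q_j$ stays bounded for every $j$. Then $K$ is neither empty nor equal to $I$,
and $q_i/q_j\to0$ for $i\in K$ and $j\notin K$. Consider $\sum_{i\in K}F_i$, written
as in~\eqref{eq:force}. Each interacting pair inside $K$ contributes
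\[
 w_{ij}\Big(\frac{q_i}{q_i-q_j}+\frac{q_j}{q_j-q_i}\Big)=w_{ij},
\]
and the terms with $j\notin K$ tend to $0$. So $R_K=0$ in the limit, which is a
contradiction. As $q_{1,1}=1$, every $q_i$ therefore converges in $\C^\times$.

Suppose next that two interacting necks have the same limit $z_0$. Among all necks
with limit $z_0$, let $K$ be the connected component that contains these two.
Consider
\[
 0=\sum_{i\in K}\frac{q_i-z_0}{q_i}\,F_i .
\]
Again each interacting pair inside $K$ contributes exactly $w_{ij}$. If $j\notin K$
interacts with a neck of $K$, then its limit differs from $z_0$, so all remaining
terms tend to $0$. Hence $C_K=0$ in the limit, another contradiction.

The subsequence thus converges in $\cP^\circ\times\cU$, and its limit is balanced.
\end{proof}

\subsection{Necks on a circle}

Define a \emph{reference point} $(m^*,d^*)$ by
\[
 m^*_l=(-1)^ln_l,\qquad d^*_l=m^*_l-\frac{m^*_{l-1}+m^*_{l+1}}2 .
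\]
At this point $c_l=(-1)^l$ and $f_l=0$. The total force $\sum n_lf_l$ vanishes, so
$(m^*,d^*)\in\cP$. Moreover, every $w_{ij}$ is equal to $1$ or $2$.

\begin{proposition}\label{prop:circle}
The reference point is non-resonant. It has exactly
\[
 \nu=D(\bn)\prod_{l=1}^Ln_l!
\]
balanced configurations in $\cU$, and all of them are rigid.
\end{proposition}

\begin{proof}
As the weights are positive, $C_K>0$ whenever $K$ contains an interacting pair. The
equation $f_l=0$ says that $c_l^2-c_ld_l=-\frac12\sum_{j\sim i}w_{ij}$ for each
neck $i$ of layer $l$. Therefore
\[
 R_K=-\frac12\sum_{i\in K}\ \sum_{j\notin K,\ j\sim i}w_{ij}.
\]
Since $I$ is connected, this is negative for every non-empty $K\ne I$. So the
reference point is non-resonant.

Let $q\in\cU$ be balanced. By~\eqref{eq:symforce},
\[
 0=2\re F_i=\sum_{j\sim i}w_{ij}\frac{|q_i|^2-|q_j|^2}{|q_i-q_j|^2}.
\]
If $|q_i|$ is maximal, then all terms are non-negative, so $|q_j|=|q_i|$ for every
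$j\sim i$. By connectedness, all necks lie on the unit circle.

Write $q_i=\exp(\ii\phi_i)$ with $\phi_{1,1}=0$. Then
$F_i=\ii\,\partial\cE/\partial\phi_i$, where
\[
 \cE(\phi)=-\sum_{\{i,j\}:\ i\sim j}w_{ij}\ln\Big|\sin\frac{\phi_i-\phi_j}2\Big| .
\]
This function is defined on the complement in $\R^{N-1}$ of the hyperplanes
$\phi_i-\phi_j\in2\pi\Z$, $i\sim j$. Each component of the complement is convex,
and it is bounded because $I$ is connected. The function $\cE$ tends to $+\infty$ at
the boundary of each component. Its Hessian is the quadratic form
\[
 \dot\phi\mapsto\frac14\sum_{\{i,j\}:\ i\sim j}
 \frac{w_{ij}\,(\dot\phi_i-\dot\phi_j)^2}{\sin^2\big((\phi_i-\phi_j)/2\big)},
\]
which is positive definite on $\{\dot\phi_{1,1}=0\}$. So each component contains
exactly one critical point. It follows that each component of
\[
 \cU_1=\{q\in\cU: |q_i|=1\text{ for all }i\}
\]
contains exactly one balanced configuration. The force is holomorphic in $\phi$,
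and its Jacobian is $\ii$ times the Hessian. Hence these configurations are rigid.

It remains to count the components of $\cU_1$. Place the necks on the circle one at
a time, in lexicographic order, starting from $q_{1,1}=1$. The neck $(l,k)$ must
avoid the $n_{l-1}$ necks of the previous layer, where $n_0=0$, and the $k-1$ earlier
necks of its own layer. These necks all interact with each other, so they are
distinct, and they cut the circle into $n_{l-1}+k-1$ arcs. Each arc is labelled by
the neck at which it begins, and it varies continuously with the necks already
placed. Thus placing $(l,k)$ multiplies the number of components by $n_{l-1}+k-1$.
The total is
\[
 (n_1-1)!\prod_{l=1}^{L-1}\frac{(n_l+n_{l+1}-1)!}{(n_l-1)!}
 =D(\bn)\prod_{l=1}^Ln_l!\,.\qedhere
\]
\end{proof}

\subsection{Continuation}\label{ssec:continuation}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $Z\subset\cP^\circ$ be the set of parameters that admit a balanced configuration
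which is not rigid. It is the image of an algebraic set, so it is constructible by
Chevalley's theorem. By Lemma~\ref{lem:proper}, it is closed in $\cP^\circ$ for the
usual topology. Hence it is Zariski closed in $\cP^\circ$. By
Proposition~\ref{prop:circle}, the Zariski open set
$\cP'_\bn=\cP^\circ\setminus Z$ contains the reference point. As $\cP$ is
irreducible, $\cP'_\bn$ is dense and connected.

Over $\cP'_\bn$, the map $\pi$ is a local homeomorphism by the Implicit Function
Theorem, and it is proper. So it is a covering. Its degree can be read at the
reference point, and equals $\nu$.

The group of permutations within the layers has order $\prod n_l!$. It acts on each
fibre of $\pi$, if we rescale so that $q_{1,1}=1$, and its orbits are the
equivalence classes. A permutation fixes $q$ exactly when it acts on $q$ as a common
factor. Since the necks of one layer are distinct, that factor determines the
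permutation. So the stabilizer of $q$ has order $e(q)$, and
\begin{equation}\label{eq:weighted}
 \sum_{[q]}\frac1{e(q)}=\frac{\nu}{\prod n_l!}=D(\bn).
\end{equation}

Now suppose that $q$ is invariant under the $e$-th roots of unity. Then $e$ divides
every $n_l$, and the numbers $q_i^e$ form a configuration $\tilde q$ of type
$\bn/e$, with $e(\tilde q)=e(q)/e$. Every configuration of type $\bn/e$ arises in
this way. We keep the same $(m,d)$, so that $\tilde c_l=ec_l$. The identities
\[
 \sum_{\omega^e=1}\frac{z}{z-\omega z'}=\frac{ez^e}{z^e-z'^e},\qquad
 \sum_{\omega^e=1,\ \omega\ne1}\frac2{1-\omega}=e-1
\]
show that $F_i/c_l$ equals $\tilde F/\tilde c_l$ at the corresponding neck of
$\tilde q$. Hence $q$ is balanced if and only if $\tilde q$ is.

Let $\cP_\bn$ be the intersection of the sets $\cP'_{\bn/e}$ over all
$e\mid\gcd\bn$. For $(m,d)\in\cP_\bn$, the classes of type $\bn$ with $e(q)=e$
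correspond bijectively to the primitive classes of type $\bn/e$. If $D_0'$ denotes
the number of primitive classes, then~\eqref{eq:weighted} reads
$D(\bn)=\sum_{e}D_0'(\bn/e)/e$. The same relation holds with $\bn$ replaced by any
$\bn/e$. M\"obius inversion gives $D_0'(\bn)=D_0(\bn)$.
\end{proof}

\begin{remark}
Over $\cP^\circ$, the image of $\pi$ is closed and dense. So a balanced configuration
exists for \emph{every} non-resonant parameter, although it may fail to be rigid.
The special slopes are resonant, since $R_K=0$ when $K$ is the first layer.
\end{remark}

\subsection{Summing over the types}

\begin{lemma}\label{lem:sum}
The sum of $D_0(\bn)$ over all types with $L$ layers and $N=g+L$ necks is
$\cN(L,g)$.
\end{lemma}

\begin{proof}
Consider the path whose vertices are the $L+1$ planes and whose edges are the $L$
layers. We claim that $2N\,D(\bn)$ is the number of closed walks
$(v_0,\dots,v_{2N}=v_0)$ that cross each edge $l$ exactly $n_l$ times in each
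direction.

Replace edge $l$ by $n_l$ labelled arcs in each direction. Vertex $l$ then has
out-degree $n_{l-1}+n_l$, where $n_0=n_{L+1}=0$. There are $\prod n_l$ spanning trees
directed towards a given vertex. By the BEST theorem~\cite{best}, the number of
Eulerian circuits is the number of these trees times
$\prod_v(\operatorname{outdeg}v-1)!$, that is,
\[
 \prod_{l=1}^Ln_l\ \prod_{l=1}^{L+1}(n_{l-1}+n_l-1)!\;=\;D(\bn)\prod_{l=1}^L(n_l!)^2 .
\]
Choosing a first arc multiplies this by $2N$, and forgetting the labels divides it
by $\prod(n_l!)^2$. This proves the claim.

The adjacency matrix of a path with $k$ vertices has eigenvalues
$2\cos(j\pi/(k+1))$, $1\le j\le k$. So that path has $T_k(N)$ closed walks of length
$2N$. A walk uses every edge if and only if it visits both extreme vertices. By
inclusion and exclusion, our path has $W_L(N)$ such walks. Hence the sum of $D(\bn)$
over the types with $N$ necks is $W_L(N)/2N$. The lemma follows from this
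and~\eqref{eq:D}.
\end{proof}

\subsection{Opening nodes}

Given a configuration $q$, take $L+1$ Riemann spheres and mark the points $0$ and
$\infty$ on each. For every neck $(l,k)$, identify the point $q_{l,k}$ of sphere $l$
with the point $q_{l,k}$ of sphere $l+1$. Conjugate the complex structure on every
second sphere. The result is a stable pointed curve $\Sigma(q)$.

The next statement is Theorem~1 of~\cite{CCL}, in the form in which it is proved
there. The directions of the ends and item~(1) are in \S\S3.1--3.3 of that paper, and
item~(2) is in \S3.4. We fix the sign of $y$ by a reflection if necessary.

\begin{proposition}[Chen--Connor--Li]\label{prop:ccl}
Let $q$ be balanced and rigid for real slopes $\dot\theta$ with all $c_l>0$. There
are $\varepsilon,X>0$ such that, if $0<\tau<\varepsilon$,
$|\beta-\dot\theta|<\varepsilon$ and $\sum\xi_h=0$, then there is a connected,
complete, immersed minimal surface $M(q,\tau,\beta)$ in $\R^2\times(\R/2\pi\Z)$ of
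genus $N-L$, with $2L+2$ Scherk ends in the directions $\xi_h$. It has the following
properties.
\begin{enumerate}
\item As $(\tau,\beta)\to(0,\dot\theta)$, its conformal compactification, marked at
the ends, converges to $\Sigma(q)$. The normal at the end $h$ converges to a vector
that depends only on $h$.
\item The part in $|x|\le X$ is embedded. The part in $x\le-X$ consists of the $L+1$
ends $(l,0)$. These are graphs $y=u_l(x,z)$ with bounded gradient, and
$u_1>\dots>u_{L+1}$ on $x=-X$. The same holds for the ends $(l,\infty)$ in $x\ge X$.
\item If $\dot\theta$ is admissible, then $M(q,\tau,\beta)$ is embedded.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Put $N=g+L$. The linear map $\dot\theta\mapsto(m,d)$ is onto $\R^{2L}$, and it sends
the admissible slopes onto a non-empty open subset of the real points of
$\cP\simeq(\C^\times)^L\times\C^{L-1}$. A non-zero polynomial vanishes on a closed null
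set of real points. So the admissible $\dot\theta$ such that $(m,d)\in\cP_\bn$ for all
of the finitely many types with $N$ necks form an open dense subset of full measure.
Fix such a $\dot\theta$.

By Theorem~\ref{thm:count} and Lemma~\ref{lem:sum}, there are exactly $\cN(L,g)$
primitive classes of balanced configurations with $N$ necks, and they are rigid.
Choose one configuration in each class. For small $\varepsilon$,
Proposition~\ref{prop:ccl} gives $\cN(L,g)$ embedded surfaces of genus $g$ with the
prescribed ends. We must show that, after decreasing $\varepsilon$, no translation of
$\R^2\times(\R/2\pi\Z)$ maps one of them onto another, and no non-trivial translation
maps one of them onto itself.

Suppose otherwise. Then there are two of the chosen configurations, $q$ and $q'$, and
a sequence $(\tau,\beta)\to(0,\dot\theta)$ along which a translation maps
$M(q,\tau,\beta)$ onto $M(q',\tau,\beta)$. If $q=q'$, these translations are
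non-trivial. The directions $\xi_h$ are pairwise distinct, so each end is mapped to the
end with the same label. By item~(1), the translations also preserve the orientation.
They therefore induce isomorphisms of pointed Riemann surfaces. When $q=q'$ these
differ from the identity, because a non-trivial translation has no fixed point.

The space of isomorphisms between two families of stable pointed curves is finite and
unramified over the base; see~\cite[Theorem~1.11]{DM} and~\cite{knudsen}. Hence a
subsequence of our isomorphisms converges to an isomorphism $\Sigma(q)\to\Sigma(q')$
that respects the marked points. If $q=q'$, this limit is not the identity.

The limit maps sphere $l$ to sphere $l$ and fixes $0$ and $\infty$. In particular $q$
and $q'$ have the same type. On sphere $l$, the limit is multiplication by some
$\kappa_l\in\C^\times$. It sends the node $(l,1)$ to some node $(l,k)$. Looking at both
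branches of that node, we get
\[
 \kappa_l\,q_{l,1}=q'_{l,k}=\kappa_{l+1}\,q_{l,1}.
\]
So all the $\kappa_l$ are equal, and $q'$ is equivalent to $q$. By our choice of
representatives, $q'=q$. Since $q$ is primitive, the common factor is $1$ and the limit
is the identity. This is a contradiction. The lifts of our surfaces to $\R^3$ thus have
all the stated properties.

Finally let $L\ge2$. The type $(g+1,1,\dots,1)$ has $D_0=D=1$, so $\cN(L,g)\ge1$. With
$\lambda=4\cos^2(\pi/(L+2))>1$, we have $W_L(N)\sim2\lambda^N$. The terms with $e\ge2$
in the sum in~\eqref{eq:N} add up to $O(N\lambda^{N/2})$. This gives the asymptotic
formula.
\end{proof}

\subsection{Embeddedness}

Item~(3) of Proposition~\ref{prop:ccl} does not cover parallel ends. The following
lemma does.

\begin{lemma}\label{lem:embedded}
In Proposition~\ref{prop:ccl}, suppose that $\beta_{l,0}\ge\beta_{l+1,0}$ and
$\beta_{l,\infty}\ge\beta_{l+1,\infty}$ for $1\le l\le L$. Then $M(q,\tau,\beta)$ is
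embedded.
\end{lemma}

\begin{proof}
By item~(2), it suffices to show that the graphs over each half-cylinder are disjoint.
We treat $x\le-X$, the other side being the same. Put $\psi=u_l-u_{l+1}$, and let
$\delta>0$ be the minimum of $\psi$ on $x=-X$. Each $u_l$ is asymptotic to a linear
function of $x$, and the slopes are ordered by assumption. So $\psi$ is bounded from
below.

As the difference of two solutions of the minimal surface equation with bounded
gradient, $\psi$ solves a uniformly elliptic equation
$\operatorname{div}(\mathbf a\nabla\psi)=0$. The function $\zeta=\max(\delta-\psi,0)$
is bounded and vanishes on $x=-X$. Let $\chi(x)$ go linearly from $1$ at $x=-X$ to $0$
at $x=-X-\rho$, and vanish beyond that point. Testing the equation with $\chi^2\zeta$
gives
\[
 \int\chi^2|\nabla\zeta|^2\le C\int\zeta^2|\nabla\chi|^2\le C'/\rho .
\]
Letting $\rho\to\infty$ shows that $\zeta$ is constant, hence zero. So $\psi\ge\delta$
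on the whole half-cylinder.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Let $\dot\theta$ be the special slopes, and let $q$ be the configuration of
Proposition~\ref{prop:concat}. All $c_l$ are positive. Take $\beta=\dot\theta$. Then
\[
 \xi_{L+1,\infty}=-\xi_{1,0}=(\sqrt{1-\tau^2},-\tau,0),
\]
and the remaining directions are $(1,0,0)$ and $(-1,0,0)$, each taken $L$ times. Their
sum is zero for every $\tau$. For small $\tau$, Proposition~\ref{prop:ccl} gives a
connected surface of genus $3\lfloor(L+1)/3\rfloor$ with these ends. It is embedded by
Lemma~\ref{lem:embedded}, and its lift to $\R^3$ is the required SPMS.
\end{proof}

\end{document}
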